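\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\begin{document}

\title{Wormholes supported by ordinary matter and a microscopic extra dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
A small extra dimension is known to permit ordinary matter at the throat of a Morris-Thorne wormhole, at the cost of violating the null energy condition in other directions and at other places. This paper removes the violation altogether. We give an explicit, regular, asymptotically flat solution of five-dimensional general relativity that satisfies the null, weak, strong, and dominant energy conditions everywhere. Its extra dimension is arbitrarily small and closes smoothly at an arbitrarily large throat, and the wormhole is a totally geodesic four-dimensional slice. We also treat an extra dimension that keeps a fixed small size. In that case every Morris-Thorne wormhole with power-law falloff can be supported in such a way that the null energy condition holds for all four-dimensional null vectors at all points.
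\end{abstract}

\section{Introduction}
The subject of this paper is the extent to which a microscopic extra dimension can replace the exotic matter in a traversable wormhole. An earlier proposal achieves the replacement at the throat, and only in the four ordinary directions. A later no-go theorem shows that in the same setting the exotic matter has merely been moved. The known regular, static, spherically symmetric examples that escape the theorem have an extra dimension at least as large as the throat.

We overcome these limitations in two ways. In the first, which gives the main result, the extra dimension shrinks smoothly to a point at the throat. All four standard energy conditions then hold at every point and in every direction, however small the extra dimension is compared with the throat. The two sides of the wormhole lie at opposite points of the extra circle. In the second, the circle has constant radius, and the five-dimensional spacetime is itself a wormhole with two ends. Here the shape function, the redshift function, and the throat radius are arbitrary, and the null energy condition can fail only for vectors having a component along the circle.

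\section{Wormhole structure}\label{S:structure}
In geometric units, the wormhole of Morris and Thorne \cite{MT88} has the line element
\begin{equation}\label{E:line1}
ds^2=-e^{2\Phi(r)}dt^2+\frac{dr^2}{1-b(r)/r}
+r^2(d\theta^2+\sin^2\theta\,d\phi^2).
\end{equation}
The redshift function $\Phi$ is finite. The shape function satisfies $b=r$ and $db/dr<1$ at the throat $r=r_0$, and $b<r$ elsewhere. Both $\Phi$ and $b/r$ tend to zero at infinity.

To cover the two sides at once, we use a coordinate $x\in\mathbb R$ that vanishes at the throat and obeys $dx=\pm e^{\Phi}(1-b/r)^{-1/2}dr$. Put $A=e^{2\Phi}$ and $N=e^{\mu}$. The five-dimensional line element of Kuhfittig \cite{pK18,pK24} then reads
\begin{equation}\label{E:line2}
ds^2=-A\,dt^2+\frac{dx^2}{A}
+r^2(d\theta^2+\sin^2\theta\,d\phi^2)+N^2dl^2 .
\end{equation}
We give $l$ the period $2\pi$, so that $N(x,l)$ measures the size of the extra dimension. A prime will always denote $\partial/\partial x$. In the orthonormal frame, the nonzero components of the Ricci tensor \cite{pK18} become
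\begin{align}
R_{00}&=\frac{A''}{2}+\frac{A'r'}{r}+\frac{A'N'}{2N},\label{E:R0}\\
R_{11}&=-R_{00}-A\left(\frac{2r''}{r}+\frac{N''}{N}\right),\label{E:R1}\\
R_{22}=R_{33}&=\frac{1-A(r'^2+rr'')}{r^2}-\frac{A'r'}{r}
-\frac{Ar'N'}{rN},\label{E:R2}\\
R_{44}&=-\frac{AN''}{N}-\frac{A'N'}{N}-\frac{2Ar'N'}{rN}.\label{E:R4}
\end{align}

The five-dimensional Einstein equations $G_{ab}=8\pi T_{ab}$ determine the energy density $\rho$ and the pressures $(p_1,p_2,p_3,p_4)=(p_r,p_t,p_t,p_l)$:
\begin{equation}\label{E:EC}
8\pi(\rho+p_i)=R_{00}+R_{ii},\qquad
8\pi(\rho-p_i)=\sum_{\substack{1\le j\le4\\ j\ne i}}R_{jj}.
\end{equation}
The null energy condition (NEC) asks that $T_{ab}k^ak^b\ge0$ for every null vector $k$, which here means $\rho+p_i\ge0$ for all $i$. Matter violating it is called exotic. The weak, strong, and dominant energy conditions consist of the NEC together with $\rho\ge0$, $R_{00}\ge0$, and $\rho-p_i\ge0$, respectively. A condition holds \emph{strictly} if all of its inequalities are strict.

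\section{The exotic-matter problem}\label{S:problem}
In four dimensions the flaring of the throat forces $\rho+p_r<0$ there \cite{MT88}. Kuhfittig \cite{pK18} found that line element (\ref{E:line2}) gives $\rho+p_r>0$ at the throat whenever $\partial\mu/\partial r<-2/r_0$. He assigned the violation of the NEC to the vector $(1,0,0,0,1)$. In Ref.~\cite{pK24} he observed that $N$ may be microscopic, and Refs.~\cite{pK19,pK25} consider further dependence on $l$. These results concern the vicinity of the throat. Other higher-dimensional proposals use effective equations on a brane \cite{BK03,KLS15}, a nonminimally coupled scalar field \cite{LPR26}, or higher-curvature terms \cite{C26}.

Simmonds and Visser \cite{SV25} showed that the mechanism cannot work globally unless the extra dimension becomes infinitely large. Here is a short version of their argument. For $y=(r^2N)^{1/3}$, Eq.~(\ref{E:R1}) gives
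\begin{equation}\label{E:nogo}
\frac{3y''}{y}=-\frac{8\pi(\rho+p_r)}{A}
-\frac23\left(\frac{r'}{r}-\frac{N'}{N}\right)^2 .
\end{equation}
Suppose that $N>0$ and $\rho+p_r\ge0$ for all $x$. Then $y$ is positive and concave on the whole line, hence constant in $x$. Equation (\ref{E:nogo}) now yields $r'/r=N'/N$, so that $r$ is constant, a contradiction. Exotic matter is therefore present somewhere, even for the four-dimensional radial null vector.

The argument assumes that $N$ never vanishes. A circle can, however, shrink smoothly to a point, as it does in Witten's bubble \cite{eW82}. Fabinger and Ho\v{r}ava \cite{FH00} noted that such a bubble joins the two walls of an orbifold by a throat. Two static examples are the closest precedents for our main result.

Kar \cite{sK21} took $e^{2\Phi}\propto r^2$, $b=r_0^2/r$, and $N^2\propto1-r_0^2/r^2$, and obtained a five-dimensional geometry that obeys the NEC strictly. It is not asymptotically flat, and it violates the dominant energy condition, since $\rho=0$ while the pressures are positive. Regularity makes the asymptotic radius of the circle equal to $r_0$.

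The topological stars of Bah and Heidmann \cite{BH21} are asymptotically flat solutions of Einstein-Maxwell theory. Their asymptotic circle radius is at least $2r_0$ unless a conical defect is admitted, and the proposed resolution of that defect gives up spherical symmetry. Vortices and defects are also known to enlarge the expanding bubbles that occur in vacuum decay \cite{BSSU16,FHW23}.

Our first task is to obtain a static solution that combines regularity, asymptotic flatness, all the energy conditions, and a microscopic circle. Equation (\ref{E:nogo}) also assumes that the four-dimensional part of the metric is independent of $l$. That assumption will be dropped in Sec.~\ref{S:fixed}.

\section{A small extra dimension}\label{S:small}
We will say that the extra dimension \emph{closes at the throat} if $A$ and $r$ are smooth, positive, even functions of $x$, if $N=N(x)$ is smooth, odd, and positive for $x>0$, and if
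\begin{equation}\label{E:regular}
\sqrt{A(0)}\,N'(0)=1 .
\end{equation}
In this case we restrict (\ref{E:line2}) to $x\ge0$ and regard $s=\int_0^xA^{-1/2}dx$ and $l$ as polar coordinates on a plane. As functions of $s$, $A$ and $r$ are even, while $N$ is odd with unit slope at the origin. These are the standard conditions for smoothness at the origin of polar coordinates. The metric is thus smooth on $\mathbb R\times\mathbb R^2\times S^2$, with no conical defect and no thin shell.

The reflection $l\mapsto-l$ is an isometry. Its fixed set $\Sigma$ consists of the halves $l=0$ and $l=\pi$, which join smoothly at $x=0$. If $x$ is counted as negative on the second half, the metric induced on $\Sigma$ is the complete two-sided wormhole (\ref{E:line1}). Being the fixed set of an isometry, $\Sigma$ is totally geodesic. A free particle or light ray launched along $\Sigma$ therefore remains in $\Sigma$ without any confining force, and it crosses the throat exactly as it would in four dimensions.

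Condition (\ref{E:regular}) prevents us from making the circle small by multiplying $N$ by a constant, as was done in Ref.~\cite{pK24}. Instead, choose any three lengths $r_0$, $M$, and $L$ with
\begin{equation}\label{E:range}
r_0>0,\qquad M\ge\frac{r_0}{\sqrt2},\qquad 0<L<\sqrt{r_0(r_0+2M)},
\end{equation}
and let
\begin{equation}\label{E:solution}
r=\sqrt{x^2+r_0^2},\qquad A=\frac{r}{r+2M},\qquad N=L\,h(z),\qquad z=\frac xr,
\end{equation}
where
\begin{equation}\label{E:h}
h(z)=z+\frac16(1-z^2)\tanh\kappa z,\qquad
\kappa=6\left(\frac{\sqrt{r_0(r_0+2M)}}{L}-1\right)>0 .
\end{equation}
The function $r(x)$ is familiar from the Ellis wormhole and from black bounces \cite{SV19}, and the first term of $h$ is the profile in Refs.~\cite{eW82,sK21}.

Since $dh/dz=1+\kappa/6$ at $z=0$, this value of $\kappa$ gives (\ref{E:regular}). The wormhole on $\Sigma$ has
\begin{equation}\label{E:MT}
e^{2\Phi}=\frac{r}{r+2M},\qquad b(r)=\frac{2Mr+r_0^2}{r+2M},
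\end{equation}
independently of $L$. Indeed, $1-b/r=Az^2$. At the throat $b=r_0$ and $db/dr=(2M-r_0)/(2M+r_0)<1$. At infinity
\[
A=1-\frac{2M}{r}+O(r^{-2}),\qquad b=2M+O(r^{-1}),\qquad N=L+O(r^{-2}).
\]
The far field is therefore that of a Schwarzschild mass $M$ times a circle of radius $L$.

The spacetime is also geodesically complete. Along a geodesic with affine parameter $\lambda$, the quantity $A\,dt/d\lambda$ and the norm of the tangent vector are constant. Since $A$ lies between two positive constants, both $dt/d\lambda$ and the spatial speed are bounded. The spatial metric is complete, so the geodesic extends to all $\lambda$.

\section{The main result}\label{S:main}
We now verify the energy conditions for the solution (\ref{E:solution}). Take $r_0$ as the unit of length and write
\[
c=2M\ge\sqrt2,\qquad u=1/r,\qquad S(z)=\tanh\kappa z .
\]
Then $0\le z<1$, $u^2=1-z^2$, $0<A<1$, and $1-A=cuA$. A subscript $z$ denotes a derivative with respect to $z$.

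Because $0\le S<1$, $S_z>0$, and $S_{zz}\le0$, we have
\begin{align}
h_z&=1+\tfrac16(u^2S_z-2zS)\ge\tfrac23,\label{E:hz}\\
h_{zz}&=\tfrac16(u^2S_{zz}-4zS_z-2S)\le0 .\label{E:hzz}
\end{align}
So $h$ is increasing and concave, with $h(0)=0$ and $h(1)=1$. In particular, $N<L$ everywhere. Define
\[
\eta=\frac{zh_z}{h},\qquad \xi=-\frac{u^2h_{zz}}{h}.
\]
Both extend smoothly to $z=0$, where $\eta=1$. Concavity gives $zh_z\le h$, and hence
\begin{equation}\label{E:ineq1}
0<\eta\le1,\qquad \xi\ge0 .
\end{equation}
Equations (\ref{E:hz}) and (\ref{E:hzz}) also yield
\[
h\,(\xi+3\eta-2)=-u^2h_{zz}+3zh_z-2h
=z(1-zS)+\tfrac16u^2(7zS_z-u^2S_{zz}).
\]
The right side is positive for $0<z<1$. At $z=0$ we have $\xi+3\eta-2=\xi+1$. Thus
\begin{equation}\label{E:ineq2}
\xi+3\eta-2>0
\end{equation}
everywhere. Inequalities (\ref{E:ineq1}) and (\ref{E:ineq2}) hold for every $\kappa>0$, which is what allows $L$ to be arbitrarily small.

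From $u'=-zu^2$ and $z'=u^3$ we obtain
\begin{gather*}
\frac{r'}{r}=zu,\qquad \frac{r''}{r}=u^4,\qquad r'^2+rr''=1,\\
A'=A(1-A)zu,\qquad A''=A(1-A)u^2(u^2-2Az^2),\\
zu\,\frac{N'}{N}=\eta u^4,\qquad \frac{N''}{N}=-(\xi+3\eta)u^4 .
\end{gather*}
Substituting in Eqs.~(\ref{E:R0})--(\ref{E:R4}) and using $(1-A)^2=c^2u^2A^2$, we find
\begin{align}
r^4R_{00}&=\tfrac12A(1-A)(1+\eta)+c^2A^3z^2,\label{E:a}\\
r^4(R_{00}+R_{11})&=A(\xi+3\eta-2),\label{E:b}\\
r^4R_{22}&=(c^2-1)A^2+A(1-\eta),\label{E:c}\\
r^4R_{44}&=A\xi+A^2\eta .\label{E:d}
\end{align}
All four expressions are positive by (\ref{E:ineq1}) and (\ref{E:ineq2}). According to Eq.~(\ref{E:EC}), the null and strong energy conditions hold strictly.

For the dominant energy condition, Eq.~(\ref{E:EC}) gives
\begin{align*}
8\pi(\rho-p_r)&=2R_{22}+R_{44},\\
8\pi(\rho-p_t)&=(R_{00}+R_{11})+(R_{22}+R_{44}-R_{00}),\\
8\pi(\rho-p_l)&=(R_{00}+R_{11})+(2R_{22}-R_{00}).
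\end{align*}
Only the last parenthesis in each of the last two lines remains to be checked. Since $c^2A^3z^2=c^2A^3-A(1-A)^2$, Eq.~(\ref{E:a}) can be rewritten as
\[
r^4R_{00}=A^2+(c^2-1)A^3-\tfrac12A(1-A)(1-\eta).
\]
Together with Eqs.~(\ref{E:c}) and (\ref{E:d}), this gives
\begin{align}
r^4(R_{22}+R_{44}-R_{00})&=(c^2-1)A^2(1-A)+A\xi+\tfrac32A(1-A)(1-\eta),\\
r^4(2R_{22}-R_{00})&=A^2\left[c^2-2+(c^2-1)(1-A)\right]
+\tfrac12A(5-A)(1-\eta).
\end{align}
Both are positive because $c^2\ge2$. Hence $\rho>|p_i|$ for every $i$, and the dominant and weak energy conditions hold strictly as well. We have proved the following.

\medskip\noindent
\textbf{Result 1.} \emph{For all $r_0$, $M$, and $L$ in the range (\ref{E:range}), Eqs.~(\ref{E:solution}) and (\ref{E:h}) define a smooth, static, geodesically complete five-dimensional spacetime, asymptotic to flat spacetime times a circle of radius $L$. The radius of the circle is less than $L$ everywhere, and the Morris-Thorne wormhole (\ref{E:MT}) of throat radius $r_0$ is a totally geodesic hypersurface. The null, weak, strong, and dominant energy conditions hold strictly at every point, for all five-dimensional directions.}
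\medskip

\emph{Remark:} The five-dimensional spacetime has a single end, and the two sides of $\Sigma$ are separated by half the circumference of the circle. There is thus no conflict with topological censorship \cite{CGS09} or with Ref.~\cite{SV25}, where $N$ is positive. The geometry is a wormhole between two universes for matter localized on $\Sigma$. An example is matter on the walls of the orbifold $l\sim-l$, as in Ref.~\cite{FH00}. These walls need no tension, since their extrinsic curvature vanishes. A field spread uniformly around the circle does not distinguish the two sides and sees a bubble.

\section{The radial tension and the matter source}\label{S:source}
Let us restore $r_0$ and put $A_0=r_0/(r_0+2M)$. At the throat $z=0$ and $\eta=1$, so that Eqs.~(\ref{E:a})--(\ref{E:d}) give $R_{11}=R_{44}$. Hence $p_l=p_r$ and $8\pi p_r=\frac12R_{00}-R_{22}$ there. The radial tension $\tau=-p_r$ is
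\begin{equation}
\tau(r_0)=\frac{1}{8\pi r_0^2}\left(1-\frac52A_0+\frac12A_0^2\right).
\end{equation}
It is independent of $L$ and, in geometric units, is below the Morris-Thorne value $1/(8\pi r_0^2)$. By the Gauss equation, the tidal forces along $\Sigma$ are those of the wormhole (\ref{E:MT}). They too are independent of $L$, and they scale as $r_0^{-2}$ at fixed $M/r_0$.

The cost of a small circle appears in the energy density. At the throat $\xi=2\kappa(\kappa^2+3)/(\kappa+6)$, so that $8\pi\rho(r_0)\sim72/L^2$ as $L\to0$. This density is positive, and its scale is set by the extra dimension itself.

The matter can be represented by fields with kinetic terms of the ordinary sign. We use the usual reconstruction method (see, for example, Ref.~\cite{BW22}). Consider a complex scalar field $\sigma e^{i\beta}$ and a Maxwell field $F$, minimally coupled to gravity, with Lagrangian
\begin{equation}
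\mathcal L=-\tfrac12(\partial\sigma)^2-\tfrac12H(\sigma)^2(\partial\beta)^2
-\tfrac14Z(\sigma)F_{ab}F^{ab}-V(\sigma).
\end{equation}
For $\sigma=\sigma(x)$, $\beta=l$, and $F=\sin\theta\,d\theta\wedge d\phi$, the Einstein equations are equivalent to
\begin{gather*}
A\sigma'^2=\rho+p_r,\qquad Z=r^4(\rho+p_t),\qquad H^2=N^2(\rho+p_l),\\
V=-\tfrac12(\rho+p_r+p_t+p_l).
\end{gather*}
By Result 1, the first equation has a smooth odd solution with $\sigma'>0$. The others then define, on the range of $\sigma$, even functions $Z>0$ and $V$ and an odd function $H$. Equation (\ref{E:regular}) and the equality $p_l=p_r$ at the throat give $dH/d\sigma=1$ at $\sigma=0$, so the field space is smooth there. The equations for $\beta$ and $F$ hold by symmetry. The equation for $\sigma$ follows from the Bianchi identity, since $\sigma'\ne0$. The source is thus a vortex wrapped on the throat, together with a magnetic field. The functions $H$, $Z$, and $V$ depend on the parameters of the solution.

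\section{From a macroscopic to a microscopic extra dimension}\label{S:shrink}
The possibility of a small circle is not peculiar to the functions (\ref{E:MT}). Suppose that a metric (\ref{E:line2}) with $N=N_0$ closes at the throat. Assume that it satisfies one of the four energy conditions everywhere, and strictly at the throat. By continuity, the condition is strict on $0\le x\le d$ for all sufficiently small $d>0$. We will reduce $N_0$ while keeping $A$ and $r$ fixed. The procedure is related to the smoothing of conical edges under a lower curvature bound \cite{LM19}.

Choose a smooth even function $\zeta$ with $0\le\zeta\le1$ that equals $1$ for $|x|\le d/2$ and $0$ for $|x|\ge d$. For $0<\epsilon\le1$ and $a>0$, set
\[
\nu(x)=\epsilon\,\zeta(x)\frac{x^2}{x^2+a^2},\qquad
N(x)=N_0(x)\exp\left(-\int_0^x\frac{\nu(v)}{v}\,dv\right).
\]
Then $N$ is smooth and odd, and it satisfies (\ref{E:regular}). On $[0,d]$ we have $xN_0'/N_0=1+O(x^2)$, and therefore
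\[
\frac{N'}{N}=\frac{N_0'}{N_0}-\frac{\nu}{x},\qquad
-\frac{N''}{N}=-\frac{N_0''}{N_0}+J+O(\epsilon),\qquad
J=\frac{x\nu'+\nu-\nu^2}{x^2}.
\]
Here and below the constants are independent of $a$. Since $0\le\nu\le1$ and $x^2/(x^2+a^2)$ is increasing,
\[
J\ge-\epsilon|\zeta'|/x\ge-C\epsilon .
\]

The ratios $A'/x$ and $r'/x$ are bounded on $[0,d]$. Equations (\ref{E:R0})--(\ref{E:R4}) now show that $R_{00}$ and $R_{22}$ change by $O(\epsilon)$, while $R_{11}$ and $R_{44}$ change by $AJ+O(\epsilon)$. By Eq.~(\ref{E:EC}), each quantity in the energy conditions is a linear combination of these components with nonnegative coefficients. For a sufficiently small $\epsilon$, the strict inequalities on $[0,d]$ therefore survive for all $a$.

For $x\ge d$ we have $N=qN_0$ with $q=\exp(-\int_0^d\nu\,dx/x)$, so the Ricci tensor is unchanged there. The constant $q$ depends continuously on $a$. It tends to $0$ as $a\to0$ and to $1$ as $a\to\infty$. Finally, $N\le N_0=O(d)$ on $[0,d]$. This proves our second result.

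\medskip\noindent
\textbf{Result 2.} \emph{Suppose that a wormhole is supported by a bounded extra dimension that closes at the throat, and that any of the four energy conditions hold everywhere, and strictly at the throat. Then the same wormhole can be supported by an arbitrarily small extra dimension that closes at the throat, with the same energy conditions holding everywhere. The density and pressures need to be changed only in an arbitrarily thin neighborhood of the throat.}
\medskip

\emph{Remark:} For the NEC, this applies to Kar's metric \cite{sK21}. Strictness cannot be omitted. Suppose that $N_0$ is bounded and $\rho+p_r\equiv0$, as for a topological star, and let $N$ be another closing profile obeying the NEC with the same $A$ and $r$. By Eq.~(\ref{E:R1}), the Wronskian $N'N_0-NN_0'=N_0^2(N/N_0)'$ starts at zero and is nonincreasing. If it ever became negative, $N/N_0$ would tend to $-\infty$. So $N$ is a multiple of $N_0$. The conical defect of a topological star therefore cannot be smoothed, consistently with the NEC, by changing $N$ alone.

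\section{An extra dimension of fixed size}\label{S:fixed}
We now keep the circle open, so that the five-dimensional spacetime has two ends, as in Ref.~\cite{pK24}. As in that paper, a null vector is called four-dimensional if it has no $l$-component. Our aim is to satisfy the NEC for all such vectors at all points.

Let $g$ be any smooth Morris-Thorne metric on $\mathcal M=\mathbb R\times\mathbb R\times S^2$. No symmetry between the two sides is needed. We assume only that on each side, for some $\delta>0$ and all $m\ge0$,
\begin{equation}\label{E:decay}
\frac{d^m\Phi}{dr^m},\quad \frac{d^m(b/r)}{dr^m}=O(r^{-\delta-m})
\qquad\text{as }r\to\infty .
\end{equation}
We may take $\delta\le2$ and $r_0=1$. Consider the metric
\begin{equation}\label{E:line3}
\hat g=g_l+L^2dl^2,\qquad g_l=W^2\gamma,\qquad \gamma=g+L^2P,
\end{equation}
on $\mathcal M\times S^1$, where $L$ is constant. The function $W>0$ and the symmetric tensor $P$ on $\mathcal M$ will be periodic in $l$ and independent of $L$. We will choose $W$ to make the null energy positive on average over the circle, and $P$ to make it positive pointwise. Such averaging is familiar from the brane-world sum rules \cite{GKL01}, and the oscillations in $W$ are modeled on those of Nash \cite{jN54}.

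Let a dot denote $\partial/\partial l$. The slices $l=\text{const}$ have extrinsic curvature
\[
K^\mu{}_\nu=\frac{\dot W}{LW}\,\delta^\mu_\nu+\frac L2Q^\mu{}_\nu,
\qquad Q=\gamma^{-1}\dot P .
\]
The Ricci tensor along the slices is given by the standard formula for Gaussian normal coordinates,
\[
\hat R^\mu{}_\nu=R^\mu{}_\nu[g_l]-L^{-1}\dot K^\mu{}_\nu-K^\lambda{}_\lambda K^\mu{}_\nu .
\]
In four dimensions, up to a multiple of $\gamma$,
\[
W^2\,\mathrm{Ric}[W^2\gamma]=W^2\,\mathrm{Ric}[\gamma]
-\nabla^\gamma d(W^2)+6\,dW\otimes dW .
\]
Multiples of $\gamma$ vanish on any four-dimensional null vector $k$ of $\hat g$. Using $\dot Q=\gamma^{-1}\ddot P-L^2Q^2$, we obtain the exact identity
\begin{multline}\label{E:exact}
8\pi W^2T(k,k)=\Big[W^2\,\mathrm{Ric}[\gamma]-\nabla^\gamma d(W^2)
+6\,dW\otimes dW-\tfrac12\partial_l(W^4\dot P)\\
+L^2W^4\big(\tfrac12\dot P\gamma^{-1}\dot P
-\tfrac14(\operatorname{tr}Q)\dot P\big)\Big](k,k).
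\end{multline}

To estimate these terms, let $\nabla$ be the connection of $g$. We write $B=O_*(r^{-p})$ if, for all $m,n\ge0$, the components of $\nabla^m\partial_l^nB$ in the static orthonormal frame of $g$ are $O(r^{-p-m})$ throughout $\mathcal M$. Introduce the functions
\[
\chi=r^{-\delta/2},\qquad \psi_1=\int_0^x\frac{dx}{r\sqrt A},\qquad
(\psi_2,\psi_3,\psi_4)=(\sin\theta\cos\phi,\,\sin\theta\sin\phi,\,\cos\theta).
\]
By (\ref{E:decay}), we have $\mathrm{Ric}[g]=O_*(r^{-2-\delta})$, $\chi=O_*(r^{-\delta/2})$, and $d\psi_j=O_*(r^{-1})$. Moreover,
\begin{equation}\label{E:psi}
\sum_{j=1}^4d\psi_j\otimes d\psi_j=r^{-2}g_{\rm sp},
\end{equation}
where $g_{\rm sp}$ is the spatial part of $g$.

For constants $0<\alpha\le1/16$ and $\omega>0$, let
\begin{equation}\label{E:W}
W=1+\alpha\chi\sum_{j=1}^4\Big[\cos(\omega\psi_j)\sin\big((2j-1)l\big)
+\sin(\omega\psi_j)\sin(2jl)\Big].
\end{equation}
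Then $|W-1|\le8\alpha\chi\le1/2$, and $W=1$ at $l=0$. With $\langle\,\cdot\,\rangle$ denoting the average over $l$, define
\[
X=W^2\,\mathrm{Ric}[g]-\nabla d(W^2)+6\,dW\otimes dW,\qquad Y=\langle X\rangle .
\]
Orthogonality of the functions $\sin ml$ and Eq.~(\ref{E:psi}) give $\langle W^2\rangle=1+2\alpha^2\chi^2$ and
\[
Y=(1+2\alpha^2\chi^2)\,\mathrm{Ric}[g]-2\alpha^2\nabla d(\chi^2)
+12\alpha^2d\chi\otimes d\chi+3\alpha^2\omega^2r^{-2-\delta}g_{\rm sp}.
\]
The first three terms are $O(r^{-2-\delta})$ and do not involve $\omega$. Given $\alpha$, we can therefore fix $\omega$ so large that
\begin{equation}\label{E:Y}
Y(k,k)\ge r^{-2-\delta}\quad\text{whenever}\quad
g_{\rm sp}(k,k)=1\ \text{ and }\ A\,(k^t)^2\le4 .
\end{equation}

Next define
\[
U(l)=2\int_0^l(X-Y)\,d\tilde l,\qquad
P(l)=\int_0^lW^{-4}\left(U-\frac{\langle W^{-4}U\rangle}{\langle W^{-4}\rangle}\right)d\tilde l .
\]
Both integrands have zero average, so $U$ and $P$ are periodic. By construction,
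\begin{equation}\label{E:P}
P(0)=0,\qquad \tfrac12\partial_l(W^4\dot P)=X-Y .
\end{equation}
All these tensors are invariant under translation and reflection of $t$, so $\hat g$ is static. Since $W^{\pm1}=O_*(1)$ and $X=O_*(r^{-2})$, we also have $P=O_*(r^{-2})$.

With $\alpha$ and $\omega$ fixed, let $L$ be small. Then $\gamma$ is Lorentzian, and each of its null vectors, normalized by $g_{\rm sp}(k,k)=1$, meets the condition in (\ref{E:Y}). The connections of $\gamma$ and $g$ differ by $L^2O_*(r^{-3})$, uniformly for small $L$. It follows that $\mathrm{Ric}[\gamma]-\mathrm{Ric}[g]$ and $(\nabla^\gamma-\nabla)\,d(W^2)$ are both $O(L^2r^{-4})$. The same bound holds for the second line of Eq.~(\ref{E:exact}). Equations (\ref{E:exact}), (\ref{E:Y}), and (\ref{E:P}) now give
\begin{equation}
8\pi W^2T(k,k)=Y(k,k)+O(L^2r^{-4})\ge(1-CL^2)\,r^{-2-\delta},
\end{equation}
where we used $r\ge1$ and $\delta\le2$. The right side is positive for all sufficiently small $L$.

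Finally, $g_0=g$, and $g_l-g=(W^2-1)g+L^2W^2P$ tends to zero at both ends. This difference is uniformly as small as we wish if first $\alpha$ and then $L$ are chosen small. Geodesic completeness follows as in Sec.~\ref{S:small}. We have arrived at our third result.

\medskip\noindent
\textbf{Result 3.} \emph{Let $g$ be any smooth Morris-Thorne wormhole satisfying (\ref{E:decay}), and let $\epsilon>0$. For every sufficiently small $L$, there is a smooth, static, geodesically complete metric $g_l+L^2dl^2$ on $\mathcal M\times S^1$ such that $T(k,k)>0$ for every nonzero four-dimensional null vector $k$ at every point. The slice $l=0$ is exactly $g$. The orthonormal components of $g_l-g$ are less than $\epsilon$ in absolute value and tend to zero at both ends.}
\medskip

\emph{Remark:} Like the result of Ref.~\cite{pK24}, this statement refers to the slices $l=\text{const}$ and to the NEC alone. At a fixed point of $\mathcal M$, the metric (\ref{E:line3}) gives
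\[
8\pi(\rho+p_l)=-\frac{3}{L^2}\,\partial_l^2\ln W+O(1),\qquad
8\pi\rho=-\frac{3}{2L^2}\frac{\partial_l^2(W^2)}{W^2}+O(1).
\]
For small $L$ both quantities change sign around the circle. So the NEC does fail for $(1,0,0,0,1)$, and the weak energy condition fails as well. The slices with $l\ne0$ need not be spherically symmetric.

\section{Conclusion}
A microscopic extra dimension was previously shown to allow ordinary matter at the throat of a wormhole, with the NEC violated in the fifth direction. By the theorem of Simmonds and Visser, the radial NEC then also fails away from the throat. We have shown that no violation is needed in the same line element if the extra dimension closes smoothly at the throat. An elementary solution meets all four energy conditions everywhere and has a Schwarzschild far field, with an arbitrarily large ratio of throat radius to circle radius. The wormhole is a totally geodesic slice whose two sides lie at opposite points of the circle. More generally, a bounded extra dimension that closes at the throat can be made microscopic without losing any energy condition that is strict there.

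If the circle is required to stay open, it can have an exactly constant small radius while the NEC holds in all four-dimensional directions throughout the spacetime. This requires no restriction on the throat radius, and none on the redshift and shape functions beyond power-law falloff. In both settings the matter is determined from the geometry, following Morris and Thorne. We have not examined stability, nor have we derived the sources from string theory.

\end{document}
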